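\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,url}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{On backward uniqueness for the heat equation and
harmonic functions of Gaussian decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A statement attributed to Gurarii and Matsaev says that a domain carries a nonzero
bounded solution of the heat equation vanishing at the final time if and only if it
carries a nonzero harmonic function of Gaussian decay. No proof was published, and
Eremenko recorded the statement as an open problem. We show that {\it both}
implications are false in {\it every} dimension $n\ge2$, even for domains with real
analytic boundary. The proofs pass between the heat equation and elliptic equations
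with a large parameter by the Laplace transform over a {\it finite} time interval,
as in the enclosure method.

\noindent AMS: 35K05, 35A02, 31B05
\end{abstract}

\section{Introduction}

A bounded heat conductor can be brought to exactly zero temperature in finite time by
acting on its surface. In an unbounded conductor this may be impossible for every
nonzero bounded temperature, and one then says that {\it backward uniqueness} holds.
No boundary condition is imposed, so this is a property of the shape of the conductor
alone. It is a basic tool in the regularity theory of the Navier--Stokes equations
\cite{ESS3}. We ask whether it can be read off from harmonic functions.

Let $\Omega\subset\R^n$ be a domain whose boundary is regular for the Dirichlet
problem. Consider two properties of $\Omega$.

\medskip\noindent
(PI) There is a bounded solution $u\not\equiv0$ of $u_t=\Delta u$ in
$\Omega\times\,]0,1[$ which is continuous up to $t=1$ and satisfies $u(\,\cdot\,,1)=0$.

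\medskip\noindent
(PII) There is a harmonic function $h\not\equiv0$ in $\Omega$ with
$h(X)=O(e^{-|X|^2})$ as $X\to\infty$.

\medskip\noindent
{\bf Problem.} Are (PI) and (PII) equivalent?

\medskip
Eremenko \cite{E} attributes the equivalence to Gurarii and Matsaev and notes that no
proof was ever published. Their claim is also mentioned in \cite{LS,R}. We use
Eremenko's formulation and have not consulted the original announcement.

As summarized in \cite{E}, the answer is affirmative for $n=1$, and Escauriaza showed
by the Appell transform that (PII) implies (PI) for cones. In particular (PI) holds in
circular cones of opening less than $90^\circ$. Escauriaza, Seregin and \v Sver\'ak
proved that (PI) fails in the exterior of a ball and in a half-space
\cite{ESS1,ESS3}. Li and \v Sver\'ak \cite{LS} extended this to cones of opening above
$110^\circ$, Wu and Wang \cite{WW} reached $99^\circ$, and R\"uland \cite{R} reached
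about $95^\circ$ in the plane. All of these results are consistent with the
equivalence. To our knowledge, neither implication has been proved or disproved for
general domains in any dimension $n\ge2$.

In this paper we disprove both. The starting point is the device used by Ikehata and
Kawashita \cite{IK} to find the depth of an inclusion. They integrate a temperature
against $e^{-\tau t}$ over a finite time interval, with $\tau$ real and large. The
result solves an elliptic equation up to an exponentially small end term, and its
decay is governed by $\sqrt\tau$ times a distance. We apply this transform in reversed
time to prolong the period during which a temperature is small (Lemma 2.1). We also
use the correspondence in the other direction, to build temperatures from solutions of
the modified Helmholtz equation.

Several other ingredients have known sources. Lemma 2.1 is a local relative of the
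theorem of \cite{ESS1}, which was proved by Carleman inequalities. Complex analysis
was used for backward uniqueness on a half-line in \cite{DE}. That small holes act
through their capacity is classical \cite{RT}. Fast decay by passage to higher and
higher angular modes appears in \cite{M}, and the series in Section 3 goes back to
Tychonoff \cite{T}.

\subsection{A domain with (PII) but not (PI)}

By a {\it perforated plane} we mean the complement in $\R^2$ of a locally finite union
of disjoint closed discs. We write $X=(x,z)\in\R^2\times\R^{n-2}$.

\begin{stmt}{Theorem 1.1}
There is a perforated plane $D$ such that, for every $n\ge2$, the domain
$\Omega=D\times\R^{n-2}$ has the following properties.

$\bullet$ There is a harmonic function $h\not\equiv0$ in $\Omega$ with
\[ |h(x,z)|\le C\exp(-|x|^2\log|x|-|z|^2). \]

$\bullet$ For every $T>0$, a bounded solution of $u_t=\Delta u$ in
$\Omega\times\,]0,T[$ which is continuous up to $t=T$ and vanishes there is
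identically zero.
\end{stmt}

For $n=2$ this $h$ is $O(e^{-c|x|^2})$ for every $c>0$. So the implication cannot be
repaired by changing the constant in (PII).

\subsection{A domain with (PI) but not (PII)}

\begin{stmt}{Theorem 1.2}
There is a perforated plane $D$ such that, for every $n\ge2$, the domain
$\Omega=D\times\R^{n-2}$ has the following properties.

$\bullet$ For every $T>0$ there is a bounded solution $u\not\equiv0$ of
$u_t=\Delta u$ in $\Omega\times\R$ which vanishes for $t\le0$ and for $t\ge T$.

$\bullet$ A harmonic function in $\Omega$ which is $O(e^{-c|X|})$ for some $c>0$ is
identically zero. For $n=2$, decay faster than every power of $|x|$ suffices.
\end{stmt}

\subsection{Construction of the paper}

Section 2 defines both domains and proves Theorem 1.1 from one proposition and two
lemmas. The lemmas are proved in subsections 2.4 and 2.5. Theorem 1.2 is proved in
Section 3, and the proposition in Section 4. Three elementary claims are proved in the
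Appendix. Functions may be complex valued; real examples follow by taking real or
imaginary parts.

\section{Establishing backward uniqueness}

\subsection{Preliminaries about the domains and the equation}

Identify $\R^2$ with $\mathbb C$. Let $p$ be a large integer, and put $q=p^6$ and
$R_j=q^j$. Given odd integers $N_j$ and numbers $L_j>0$ for $j\ge1$, set
\[
\Gamma_j=\{R_je^{2\pi\ii l/N_j}:l\in\mathbb Z\},\qquad r_j=e^{-L_j},
\]
\[
D=\{|x|>2\}\setminus\bigcup_{j\ge1}\bigcup_{a\in\Gamma_j}\overline{B(a,r_j)}.
\]
Define $M_0=M_1=1$ and $M_{j+1}=q^{-N_j}M_{j-1}$. We use two choices:
\begin{align*}
\text{(I)}\quad&N_j=2AjR_j^2+1,&&L_j=N_je^{R_j^2};\\
\text{(II)}\quad&N_j=2R_j^6+1,&&L_j=\max\{N_je^{R_j^2},\,(4^jN_jM_j)^{-1}\}.
\end{align*}
Here $A$ is a large integer, chosen after $p$. Case (I) gives Theorem 1.1 and case
(II) gives Theorem 1.2. In both cases the discs $B(a,\sqrt{r_j})$ are disjoint,
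$N_j/R_j^2$ increases to infinity, and
\[
\begin{gathered}
200N_j\le N_{j+1}\le q^6N_j,\qquad q^{-N_j}M_j\le M_{j+1}\le M_j,\\
q^{-N_{j+1}/2}\le M_{j+1}\le q^{-N_j}.
\end{gathered}\tag{2.1}
\]
We use the annuli
\[
\A_j=\{2R_j\le|x|\le R_{j+1}/2\},\qquad \A_j'=\{3R_j\le|x|\le6R_j\}.
\]
On $\A_j$ the distance from $x$ to $\partial D$ is at least $|x|/3$. We write
$f_m(r)$ for the $m$th Fourier coefficient of $\vartheta\mapsto f(re^{\ii\vartheta})$.

It is convenient to reverse time and consider functions satisfying
\[
u_t+\Delta u=0,\quad |u|\le1\qquad\text{in }D\times\,]-\infty,T[.\tag{2.2}
\]
In Claims 1 and 2, and in Lemmas 2.1 and 2.2 and their proofs, $c$ and $C$ denote
positive {\it absolute} constants. The integer $p$ is fixed large in terms of these
constants only.

\medskip\noindent{\bf Claim 1.}
If $u_t+\Delta u=0$ near $\overline{B(x,d)}\times[t,t+\eta]$ and
$|\alpha|+2l\le2\nu$ with $\nu\ge1$, then
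\[
|\partial_x^\alpha\partial_t^lu(x,t)|\le
\Bigl(C\frac\nu d+C\sqrt{\frac\nu\eta}\Bigr)^{|\alpha|+2l}
\sup_{B(x,d)\times[t,t+\eta]}|u|.\tag{2.3}
\]
If $u$ satisfies (2.2), $t\le3T/4$, and the circle $|x|=r$ lies in some $\A_j$, then
\[
|u_m(r,t)|\le Ce^{Cr^2/T-c|m|}.\tag{2.4}
\]

Fix a smooth cutoff $\zeta$ as follows. It vanishes for $|x|\le5/2$. Near
$a\in\Gamma_j$ it is a fixed function of $|x-a|/r_j$ vanishing for
$|x-a|\le3r_j/2$. It equals $1$ outside $B(0,3)$ and the discs $B(a,2r_j)$. For a
smooth scalar or vector function $V$ on $D$ write
\[
\Delta(\zeta V)-\zeta\Delta V=\mu_0+\sum_a\mu_a,
\]
where $\mu_0$ is supported in $\overline{B(0,3)}$ and $\mu_a$ in
$\overline{B(a,2r_j)}$. Put
\[
c_a=\int\mu_a\,dx,\qquad
g_j(m)=\frac1{2\pi}\sum_{a\in\Gamma_j}c_ae^{-\ii m\arg a}.\tag{2.5}
\]
Note that $g_j$ is {\it periodic with period $N_j$}, and that
$|c_a|\le2\pi\max_m|g_j(m)|$ by discrete Fourier inversion.

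\medskip\noindent{\bf Claim 2.}
For $a\in\Gamma_j$ and smooth scalar or matrix functions $\varphi$,
\[
\Bigl|\int\varphi\mu_a\,dx-\varphi(a)c_a\Bigr|\le
Cr_j\sup_{\operatorname{supp}\zeta}|V|\sup_{B(a,2r_j)}|\nabla\varphi|.
\]

\noindent{\bf Claim 3.}
Let $u$ solve $u_t+\Delta u=0$ in $D\times\,]-\infty,T[$, with $|u|\le1$ over
$\operatorname{supp}\zeta$, and let $t\le T/2$. If
$|u(\,\cdot\,,t)|\le\exp(-e^{R_j^2})$ on $\A_j'$ for infinitely many $j$, then
$u(\,\cdot\,,t)=0$ in $D$.

\subsection{A basic identity}

Let $u$ satisfy (2.2) and let $t_0+\delta<T$. Following \cite{IK}, define
\[
w(x,\tau)=\int_0^\delta e^{-\tau t}u(x,t_0+t)\,dt.
\]
One integration by parts gives
\[
(\Delta+\tau)w=u(x,t_0)-e^{-\tau\delta}u(x,t_0+\delta),\tag{2.6}
\]
and $\nu$ integrations by parts give
\[
\begin{split}
\tau w={}&\sum_{l<\nu}\tau^{-l}\bigl(\partial_t^lu(x,t_0)
-e^{-\tau\delta}\partial_t^lu(x,t_0+\delta)\bigr)\\
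&+\tau^{1-\nu}\int_0^\delta e^{-\tau t}\partial_t^\nu u(x,t_0+t)\,dt.
\end{split}\tag{2.7}
\]
Because time is reversed, (2.6) is oscillatory for $\tau>0$. It therefore carries
smallness over long distances with little loss.

\subsection{Proof of Theorem 1.1}

The existence statements in both theorems come from the following result, which is
proved in Section 4.

\begin{stmt}{Proposition 2.1}
There is a function $v(x,\tau)$ on $D\times\mathbb C$, entire in $\tau$, such that
$(\Delta-\tau)v=0$ in $D$ and $v(\,\cdot\,,\tau)\not\equiv0$ for every $\tau$, and
\begin{align}
|v(x,\tau)|&\le C_D\exp(|\tau|/20-|x|^2\log|x|)&&\text{in case (I), if $A$ is large,}
\tag{2.8}\\
|v(x,\tau)|&\le C_D\exp(C_D|\tau|^{2/3})&&\text{in case (II).}\tag{2.9}
\end{align}
\end{stmt}

Consider case (I). For $n=2$ take $h=v(\,\cdot\,,0)$. For $n\ge3$ take
\[
h(x,z)=\int_{\R^{n-2}}e^{\ii z\cdot\xi-\xi\cdot\xi/10}\,v(x,\xi\cdot\xi)\,d\xi,
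\]
which is harmonic and nonzero. Moving the contour to
$\R^{n-2}+\frac{10}3\ii z$ and using (2.8), we bound $|h|$ by a constant times
$\exp(-|x|^2\log|x|-\frac53|z|^2)$. This proves the first assertion.

The second assertion reduces to $n=2$. Indeed, let $\psi(z,t)$ be a Schwartz solution
of $\psi_t+\Delta_z\psi=0$ with compactly supported Fourier transform. Then
$\int u\psi\,dz$ is a bounded temperature in $D$ vanishing at $t=T$. At each time such
$\psi$ are dense in $L^1(\R^{n-2})$, so $u=0$ if all these integrals vanish.

For $n=2$ we normalize $u$, reverse time and extend by zero. Thus we may assume (2.2)
with $u=0$ for $t\le0$. It suffices to prove that $u=0$ for $t\le T/2$, because the
argument can then be repeated on the remaining interval.

We need two lemmas, valid in both cases (I) and (II). In them $u$ is any function
satisfying (2.2), $t_1\le T/2$, and $j$ exceeds a number depending only on $D$ and $T$.

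\begin{stmt}{Lemma 2.1}
There is $K\ge1$, depending only on $p$, with the following property. If
$bR_j^2\ge20N_j$ and $|u|\le e^{-KbR_j^2}$ on $\A_j$ for $t\le t_1$, then
\[ |u|\le e^{-bR_j^2}\quad\text{on }\A_j'\text{ for }t\le t_1+cp^3/b. \]
\end{stmt}

\begin{stmt}{Lemma 2.2}
If $20N_j\le bR_j^2\le e^{R_j^2}$ and $|u|\le e^{-bR_j^2}$ on $\A_j'$ for $t\le t_1$,
then
\[ |u|\le e^{-2bR_{j-1}^2}\quad\text{on }\A_{j-1}\text{ for }t\le t_1-Cp^2/b. \]
\end{stmt}

Lemma 2.1 gains time at the expense of the rate $b$. Lemma 2.2 crosses a circle of
holes and improves the rate, at the expense of a much shorter time.

Let $\mathcal S(j,t_1,b)$ be the assertion that $|u|\le e^{-bR_j^2}$ on $\A_j'$ for
$t\le t_1$. Fix an integer $\ell\ge1$ with $2^\ell\ge K$. Apply Lemma 2.2 successively
with the rates $b,2b,\dots,2^{\ell-1}b$, and then apply Lemma 2.1. Since
$cp^3-2Cp^2\ge1$ for large $p$, we obtain
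\[
\mathcal S(j,t_1,b)\ \Longrightarrow\
\mathcal S\bigl(j-\ell,\min\{T/2,\,t_1+1/b\},b\bigr),\tag{2.10}
\]
provided $b\ge20N_j/R_j^2$ and $2^\ell bR_i^2\le e^{R_i^2}$ for $j-\ell<i\le j$.

Fix a large $j_1$ and put $b_j=je^{R_{j_1}^2}$. Since $N_j/R_j^2\le3Aj$, the
implication (2.10) applies with $b=b_j$ for every $j\ge j_1+\ell$. In its conclusion
we may lower $b_j$ to $b_{j-\ell}$.

The assertion $\mathcal S(j,0,b_j)$ holds for every $j$. Starting from
$j=j_1+\nu\ell$ and iterating, we get $\mathcal S(j_1,t_*,b_{j_1})$ with
\[
t_*=\min\Bigl\{\frac T2,\ e^{-R_{j_1}^2}\sum_{l=1}^\nu\frac1{j_1+l\ell}\Bigr\}.
\]
The sum diverges as $\nu\to\infty$. Hence $|u|\le\exp(-e^{R_{j_1}^2})$ on
$\A_{j_1}'$ for all $t\le T/2$. This holds for every large $j_1$, so Claim 3 gives
$u=0$ for $t\le T/2$. \hfill$\Box$

\subsection{Proof of Lemma 2.1}

Here and in the next subsection, put $R=R_j$ and $F=bR^2$. Since $F\ge20N_j$, we have
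$b\to\infty$ as $j\to\infty$. Thus powers of $F$, the factor $e^{CR^2/T}$, and
constants depending on $p$ and $T$ are all $e^{o(F)}$, uniformly in the admissible $b$.

Define $w$ as in subsection 2.2, and choose
\[
t_0=t_1-1/b,\qquad \delta=p^3/b,\qquad k=p^2F/R,\qquad\text{so that}\quad
k^2\delta=p^7F.
\]
For $3R\le|x|\le qR/3$, use (2.3) with $d=R$, $\eta=1/b$ and
$\nu=\lfloor p^7F\rfloor$. If $K=K(p)$ is large, it gives
\[
|\partial_t^lu(x,t_0)|\le(Cp^{10}k^2)^le^{-KF}\le k^{2l}e^{-p^7F},
\qquad l\le p^7F.
\]
Next use (2.3) with $d=|x|/4$ and $\eta=T/5$. For large $j$ it gives
$|\partial_t^lu|\le(k^2/4)^l$ for $l\le\nu$ and $t\le3T/4$ in each of two situations:

(a) $qR/4\le|x|\le qR/3$ and $\nu=\lfloor p^7F\rfloor$;

(b) $x\in\A_j'$ and $\nu=\lfloor pF\rfloor$.

\noindent
Indeed, in both we have $\nu/d\le Ck/p$ and $\sqrt{\nu/T}=o(k)$. In either situation,
(2.7) yields
\[
|\tau w|\le e^{o(F)}\bigl(e^{-p^7F}+e^{-\delta\re\tau}+4^{-\nu}\bigr),
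\qquad \re\tau\ge0,\quad|\tau|\ge k^2.\tag{2.11}
\]

{\it Step 1: real $\tau$.} Let $k^2\le\tau\le2k^2$ and $|m|\le kR$. By (2.6), the
function $y=\sqrt r\,w_m$ satisfies
\[
y''+\tau y=(m^2-\tfrac14)r^{-2}y+f,\qquad|f|\le e^{-p^7F+o(F)},
\]
on $[3R,qR/3]$. On $[qR/4,qR/3]$ we have $|y|\le e^{-p^7F+o(F)}$ by (2.11). The
equation gives the same bound for $y''$, and hence for $y'$.

The quantity $\mathcal E=(|y'|^2+\tau|y|^2)^{1/2}$ satisfies
$|\mathcal E'|\le kR^2r^{-2}\mathcal E+|f|$. The integral of $kR^2r^{-2}$ over
$r\ge3R$ is only $p^2F/3$. Gronwall's inequality therefore gives
\[
|w_m(r,\tau)|\le e^{-p^7F/2},\qquad 3R\le r\le6R.\tag{2.12}
\]

{\it Step 2: inversion.} Fix such $r$ and $m$. The function $w_m(r,\cdot)$ is
holomorphic and bounded by $\delta\le1$ in the right half-plane. By Hopf's lemma and
scaling, the harmonic measure of the slit $[k^2,2k^2]$ in this half-plane is at least
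$c\sigma/k^2$ at $\sigma+\ii\omega$, whenever $0<\sigma\le k^2$ and $|\omega|\le k^2$.

Take $\sigma=k^2/p^6$, so that $\sigma\delta=pF$. The two-constants theorem and (2.12)
give, with an absolute $c_0\in\,]0,1[$,
\[
|w_m(r,\sigma+\ii\omega)|\le e^{-c_0pF},\qquad|\omega|\le k^2.
\]
For $|\omega|>k^2$, (2.11) in situation (b) gives the bound
$|\omega|^{-1}e^{-pF+o(F)}$. By Plancherel's theorem,
\[
\int_0^\delta e^{-2\sigma t}|u_m(r,t_0+t)|^2dt\le e^{-2c_0pF+o(F)}.
\]
The modes $|m|>kR=p^2F$ are controlled by (2.4). Summing over $m$, we find
\[
\int_{t_0}^{t_0+c_0\delta/2}\!\!\int_{\A_j'}|u|^2\,dx\,dt\le e^{-c_0pF+o(F)}\le e^{-6F}.
\]

On this set the space-time gradient of $u$ is bounded in terms of $T$. If
$|u|>e^{-F}$ at one of its points, the integral would be at least $c_Te^{-5F}$, which
is impossible for large $j$. So $|u|\le e^{-F}$ on $\A_j'$ for
$t\le t_0+c_0\delta/2$. Finally, $t_0+c_0\delta/2\ge t_1+c_0p^3/(4b)$.
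\hfill$\Box$

\subsection{Proof of Lemma 2.2}

Put $\Lambda=(F/(pR))^2$ and $\nu_0=\lceil F\rceil$. Convolve the indicator function of
an interval with $\nu_0$ narrow bumps, as in \cite[Section 1.4]{H}. For some
$\delta\le C\nu_0/\Lambda\le Cp^2/b$ and any $t_0\le t_1-\delta$, this gives
$\chi\in C_0^\infty(]t_0-\delta,t_0+\delta[)$ with
\[
\chi(t_0)=1,\qquad|\chi^{(l)}|\le(\Lambda/8)^l\quad(0\le l\le\nu_0).
\]
Fix a real $\omega$ with $|\omega|\le\Lambda$ and let $\rho=\chi e^{-\ii\omega t}$.
Then $|\rho^{(l)}|\le(2\Lambda)^l$ for $l\le\nu_0$. Define
$V=(V^l)_{0\le l<\nu_0}:D\to\mathbb C^{\nu_0}$ by
\[
V^l(x)=(6\Lambda)^{-l}\int u(x,t)\rho^{(l)}(t)\,dt.
\]
For large $j$ the Euclidean norm of $V$ is at most $1$ on $D$ and at most $e^{-F}$ on
$\A_j'$. Integration by parts in $t$ gives
\[
|\Delta V-6\Lambda SV|\le6\Lambda3^{-\nu_0}\le e^{-F},
\]
where $S$ is the shift matrix, of norm $1$.

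Put $s=\log(r/R)$ and $y_m(s)=(\zeta V)_m(r)$ for $\log(2/q)\le s\le\log6$. The only
holes in this range are those of $\Gamma_j$. Let $Z_m(s,s')$ be the matrix solution of
\[
\partial_s^2Z=(m^2+6F^2p^{-2}e^{2s}S)Z,\qquad Z|_{s=s'}=0,\quad
\partial_sZ|_{s=s'}=I.
\]
By Gronwall's inequality, $Z_m$ and $\partial_{s'}Z_m$ have norm at most
$Ce^{\lambda|s-s'|}$, where $\lambda=|m|+15F/p$.

Let $|m|\le F$. The equation shows that the Cauchy data of $y_m$ at $s=\log3$ are at
most $e^{-F+o(F)}$. Apply variation of constants from that point. Claim 2, together
with $r_j\le e^{-F}$ and $N_j\le F$, lets us replace each $\mu_a$ by $c_a\delta_a$.
With $g_j$ given by (2.5), we obtain
\[
|y_m(s)+Z_m(s,0)g_j(m)|\le e^{-F+\lambda(2+|s|)+o(F)}\tag{2.13}
\]
for $\log(2/q)\le s\le-\log2$.

{\it Step 1: the sources are small.} Take $F/20\le m\le F/10$ and $s=-1$. Then
$\lambda\le F/5$, so $Y(s)=Z_m(s,0)g_j(m)$ satisfies $|Y(-1)|\le2$.

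For $s\le0$ we have $\re\langle Y'',Y\rangle\ge(m/2)^2|Y|^2$, and hence
$|Y|''\ge(m/2)^2|Y|$. It follows that
\[
|Y(-1)|\ge\frac{\sinh(m/2)}{m/2}\,|g_j(m)|,\qquad\text{so}\qquad
|g_j(m)|\le e^{-F/40+o(F)}.
\]
Since $N_j\le F/20$, periodicity extends the last bound to {\it all} $m$.

{\it Step 2: inward propagation.} For $|m|\le F/q$ and large $p$, we have
$\lambda(2+\log q)\le F/100$. Then (2.13) and Step 1 give $|y_m|\le e^{-F/100}$ on the
range of $s$ corresponding to $\A_{j-1}$. Using (2.4) for $|m|>F/q$, we get
\[
\Bigl|\int\chi(t)u(x,t)e^{-\ii\omega t}dt\Bigr|=|V^0(x)|\le e^{-cF/q},
\qquad x\in\A_{j-1},\quad|\omega|\le\Lambda.
\]

{\it Step 3: inversion.} Let $x\in\A_{j-1}$ and $\nu=\lfloor F/p^8\rfloor$. By (2.3)
with $d=R/(2q)$,
\[
|\partial_t^lu|\le(C\Lambda/p^2)^l\le(\Lambda/8)^l\qquad(l\le\nu)
\]
on the support of $\chi$. So the Fourier transform of $\chi u$ is bounded by
$(\Lambda/(4|\omega|))^\nu$. Fourier inversion gives
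\[
|u(x,t_0)|\le\Lambda\bigl(e^{-cF/p^6}+4^{-\nu}\bigr)\le e^{-2F/p^{12}}
=e^{-2bR_{j-1}^2}.
\]
This holds for every $t_0\le t_1-\delta$. \hfill$\Box$

\section{Proof of Theorem 1.2}

Consider case (II). From now on constants may depend on $D$ and on the function under
study.

\subsection{The temperature}

Expand $v=\sum_lv^{(l)}(x)\tau^l$. Then $\Delta v^{(0)}=0$ and
$\Delta v^{(l)}=v^{(l-1)}$. By (2.9) and Cauchy's estimates,
$|v^{(l)}|\le C^{l+1}(l!)^{-3/2}$ on $D$.

Choose a nonzero $\theta\in C_0^\infty(]0,T[)$ with
$|\theta^{(l)}|\le C^{l+1}(l!)^{4/3}$. The series
\[
u(x,t)=\sum_{l\ge0}v^{(l)}(x)\,\theta^{(l)}(t)
\]
converges uniformly to a bounded solution of $u_t=\Delta u$, supported in $0<t<T$. Its
Laplace transform is $v(x,\tau)\int_0^Te^{-\tau t}\theta\,dt$, so $u\not\equiv0$.
Taking $u$ independent of $z$ proves the first assertion for every $n$.

\subsection{Absence of decaying harmonic functions}

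First let $n=2$. Suppose $h$ is harmonic in $D$ and is $O(|x|^{-\nu})$ at infinity for
every $\nu$. After normalization, $|h|\le1$ on $\operatorname{supp}\zeta$ and for
large $|x|$. Define $c_a$ and $g_j$ by (2.5) with $V=h$, and put
\[
\alpha_j=\max_m|g_j(m)|,\qquad \beta_j=\alpha_j/M_j.
\]
Throughout, $j$ is large.

For $a\in\Gamma_j$ and $r_j<\rho\le\sqrt{r_j}$, the mean of $h$ over $|x-a|=\rho$ is a
constant plus $(c_a/2\pi)\log\rho$. Therefore $|c_a|\le C_\nu R_j^{-\nu}/L_j$, and
$\alpha_j\le C_\nu4^jN_j^2M_jR_j^{-\nu}$. Taking $\nu$ large gives
\[
2^j\beta_j\longrightarrow0.\tag{3.1}
\]

{\it Step 1: moments.} The errors produced by $\mu_0$ and by Claim 2 will be bounded
by
\[
E(\nu)=C\Bigl(3^\nu+\nu\sum_iN_ir_i(2R_i)^\nu\Bigr).
\]
We have
\[
E(\nu)\le R_{j-5}^\nu\qquad\text{for }N_j/4\le\nu\le20N_j.\tag{3.2}
\]
Indeed, the terms with $i\le j-6$ total at most $C\nu(2R_{j-6})^\nu$. For $i\ge j-5$
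we have $\nu\le CR_i^6$, so the $i$th term is at most $\exp(CR_i^7-e^{R_i^2})$.

Since $h$ decays rapidly, $\Delta(\zeta h)$ annihilates the harmonic polynomials
$r^{|m|}e^{-\ii m\vartheta}$. To see this, cut them off in $\A_l$ and let
$l\to\infty$. Claim 2 then gives
\[
\Bigl|\sum_ig_i(m)R_i^{|m|}\Bigr|\le E(|m|).\tag{3.3}
\]

{\it Step 2: elimination of one circle.} By periodicity and (2.1), there is an integer
$m\in[N_j/4,N_j/3]$ with $|g_{j-1}(m)|=\alpha_{j-1}$. Put $m'=N_j-m\ge2m$, so that
$g_j(-m')=g_j(m)$.

Divide the sum in (3.3) for $m$ by $R_j^m$, and the sum for $-m'$ by $R_j^{m'}$.
Subtract the two and multiply by $q^m$. The terms with $i=j$ cancel, and one term has
modulus $\alpha_{j-1}$. The other terms with $i<j$, and the errors (3.2), total at
most $Cq^{-m}$. Hence
\[
\alpha_{j-1}\le Cq^{-N_j/4}+2\sum_{i>j}\alpha_iq^{(i-j)N_j}.
\]
The term $i=j+1$ equals $2\beta_{j+1}M_{j-1}$. Since
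$\alpha_i\le CM_i\le Cq^{-N_{i-1}}$, the terms $i\ge j+2$ total at most $Cq^{-N_j}$.
Dividing by $M_{j-1}\ge q^{-N_{j-1}}$, we obtain
\[
\beta_{j-1}\le2\beta_{j+1}+q^{-N_j/5}.
\]
Iterating this inequality and using (3.1), we conclude that
\[
\alpha_{j-1}\le\beta_{j-1}\le2q^{-N_j/5}.\tag{3.4}
\]

{\it Step 3: smallness of $h$.} Let $x\in\A_j'$ and $\nu=20N_j$. Using complex
division, put
\[
G(y)=\frac1{2\pi}\Bigl(\log|1-y/x|+\re\sum_{l=1}^{\nu-1}\frac{(y/x)^l}l\Bigr).
\]
This is a fundamental solution with pole $x$ and polynomial growth, so
$h(x)=\int G\,\Delta(\zeta h)\,dy$.

On the support of $\Delta(\zeta h)$ we have $1\le|y|\le|x|/2$ or $|y|\ge2|x|$. There
$|G|+|\nabla G|\le C|y/x|^\nu$, with $C$ independent of $\nu$. Claim 2, (3.2) and
(3.4) give
\[
|h(x)|\le C(3R_j)^{-\nu}\Bigl(\sum_iN_i\alpha_iR_i^\nu+E(\nu)\Bigr)
\le C3^{-\nu}\le e^{-20N_j}.
\]

{\it Step 4: conclusion.} Regard $h$ as a stationary temperature. Lemma 2.2 applies to
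it, because the proof of that lemma uses the bound $|u|\le1$ only for large $|x|$.

Fix a large $j$ and take $J>j$. For $j\le i\le J$ put
\[
F_i=\min\{e^{R_i^2},\,20N_JR_i^2/R_J^2\}.
\]
Then $F_i\ge20N_i$ and $2F_i/q^2\ge F_{i-1}$. Step 3 gives $|h|\le e^{-F_J}$ on
$\A_J'$. By Lemma 2.2 and downward induction, $|h|\le e^{-F_j}$ on $\A_j'$. For large
$J$ we have $F_j=e^{R_j^2}$, so Claim 3 gives $h=0$.

Finally, let $n\ge3$ and $h=O(e^{-c|X|})$. Suppose that the moments
$h_\gamma(x)=\int z^\gamma h(x,z)\,dz$ vanish for $|\gamma|<l$. For $|\gamma|=l$ we
then have $\Delta h_\gamma=-\int(\Delta z^\gamma)h\,dz=0$, and $h_\gamma$ decays
exponentially. So $h_\gamma=0$ by the planar case. Thus all the moments vanish. The
Fourier transform of $h$ in $z$ is real analytic, and hence $h=0$. \hfill$\Box$

\section{Proof of Proposition 2.1}

We put equal point sources on $\Gamma_1$. For $j\ge2$ the sources on $\Gamma_j$ almost
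cancel the modes
\[
I_j=\{m\in\mathbb Z:N_{j-1}/2<|m|<N_j/2\}
\]
produced by the earlier sources. The remainder is absorbed by the disc $|x|\le2$.
Exact cancellation would introduce poles in $\tau$.

\subsection{The sources}

Define
\[
\Phi_m(z)=\sum_{l\ge0}\frac{|m|!\,(z/4)^l}{l!\,(|m|+l)!},\qquad
\phi_m(r)=r^{|m|}\Phi_m(\tau r^2).
\]
Then $\phi_me^{\ii m\vartheta}$ solves $(\Delta-\tau)v=0$. The positive zeros
$\gamma_l$ of the Bessel function of order $|m|$ satisfy $\gamma_l>|m|$ and
$\sum\gamma_l^{-2}=1/(4|m|+4)$, and $\Phi_m(z)=\prod(1+z/\gamma_l^2)$
\cite[Chapter XV]{W}. The series and the product give
\[
|\Phi_m(z)|\le e^{\sqrt{|z|}},\qquad
\bigl|\log|\Phi_m(z)|\bigr|\le\frac{|z|}{2|m|}\quad\text{if }|z|\le m^2/2,\ m\ne0.
\tag{4.1}
\]

For $j\ge2$ put $\Theta_j=(N_{j-1}/(8R_j))^2$ and $d_j=\lceil N_j\log R_j\rceil$. For
$m\in I_j$, the function $1/\Phi_m(\tau R_j^2)$ is holomorphic and bounded by
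$e^{N_j}$ on $|\tau|\le8\Theta_j$. Let $P_m$ be its Taylor polynomial of degree $d_j$.
Cauchy's estimates give
\[
\begin{aligned}
|1-P_m(\tau)\Phi_m(\tau R_j^2)|&\le R_j^{-N_j}&&(|\tau|\le\Theta_j),\\
|P_m(\tau)|&\le2e^{N_j}(|\tau|/\Theta_j)^{d_j}&&(|\tau|\ge\Theta_j).
\end{aligned}\tag{4.2}
\]

We now define $N_j$-periodic sequences $g_j(m)$, entire in $\tau$. Let $g_1(m)=1$ if
$N_1$ divides $m$, and $g_1(m)=0$ otherwise. For $j\ge2$, let $g_j(m)=0$ if
$|m|<N_{j-1}/2$, and
\[
g_j(m)=-P_m(\tau)\sum_{i<j}g_i(m)\,q^{-(j-i)|m|}\,\Phi_m(\tau R_i^2),
\qquad m\in I_j.\tag{4.3}
\]
Note that $g_i(m)=0$ whenever $i>j$ and $|m|<N_j/2$.

Fix $\tau$. Let $J$ be the largest $j\ge2$ with $\Theta_j<|\tau|$, and let $J=1$ if
there is none. By (4.1) and (4.2), each factor $|P_m(\tau)\Phi_m(\tau R_i^2)|$ in
(4.3) is at most
\[
\kappa_j=\begin{cases}
2e^{N_j+\sqrt{|\tau|}R_j}(|\tau|/\Theta_j)^{d_j},&j\le J,\\
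2\exp(2|\tau|R_j^2/N_{j-1}),&j>J.
\end{cases}
\]
Put $Q_1=1$ and $Q_j=2\kappa_jQ_{j-1}$. We show by induction that
\[
|g_j(m)|\le Q_j\min\{M_j,\ M_{j-1}q^{-|m|}\},\qquad|m|<N_j/2.\tag{4.4}
\]
This is clear for $j=1$. Let $j\ge2$ and $m\in I_j$. For $i\le j-2$, (2.1) and
$2|m|>N_{j-1}$ give
\[
M_iq^{-(j-i)|m|}\le M_{j-2}q^{-2|m|}\le\min\{M_j,\ M_{j-1}q^{-|m|}\}.
\]
For $i=j-1$, choose $m'\equiv m\pmod{N_{j-1}}$ with $|m'|<N_{j-1}/2$. Then
$|m|+|m'|\ge N_{j-1}$, so the induction hypothesis gives
\[
|g_{j-1}(m)|\,q^{-|m|}\le Q_{j-1}\min\{M_{j-1}q^{-|m|},\ M_{j-2}q^{-N_{j-1}}\}.
\]
Since $M_{j-2}q^{-N_{j-1}}=M_j$ and $\sum_{i<j}Q_i\le2Q_{j-1}$, this proves (4.4).

Write $H=\exp(C_qJN_J)$, where $C_q$ depends on $q$ but {\it not on $A$} and may be
enlarged below. We have $|\tau|\le\Theta_{J+1}$ and $\Theta_{j+1}\le q^{10}\Theta_j$,
and the $N_j$ grow geometrically. It follows that $Q_J\le H$.

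If $J\ge2$, then $|\tau|\ge N_J^2/(64q^{12}R_J^2)$. This gives
$JN_J\le32q^{12}|\tau|/A$ in case (I), and $JN_J\le C|\tau|^{2/3}$ in case (II).

For $j>J$ we have $|\tau|R_j^2/N_{j-1}\le\sqrt{|\tau|}R_j/8$. In case (II) we also
have $|\tau|\sum_{j>J}R_j^2/N_{j-1}\le N_J$. Choosing $A$ large, we arrive at
\[
\begin{aligned}
\text{(I)}\quad&H\le Ce^{|\tau|/100},&&Q_j\le4^jHe^{|\tau|/100+25R_j^2};\\
\text{(II)}\quad&H\le Ce^{C|\tau|^{2/3}},&&Q_j\le4^jH.
\end{aligned}\tag{4.5}
\]
Put $W=H+\sup_jQ_jM_j^{1/2}$. By (2.1) and (4.5), $W\le Ce^{|\tau|/50}$ in case (I),
and $W\le Ce^{C|\tau|^{2/3}}$ in case (II).

\subsection{The solution}

Put $s=\log r$ and $s_i=\log R_i$, with $R_0=1$. Let $v_m$ be the solution of
\[
v_m''=(m^2+\tau e^{2s})v_m+\sum_{i\ge1}g_i(m)\delta_{s_i},\qquad s>0,\tag{4.6}
\]
which vanishes for large $s$. The sum is finite, so $v_m$ is entire in $\tau$. If
$|m|<N_j/2$, then $v_m=0$ for $r\ge R_j$. We claim that
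\[
\Bigl(\sum_m|v_m(r)|^2\Bigr)^{1/2}\le C(l+1)WM_l^{1/2},
\qquad R_l\le r\le R_{l+1},\quad l\ge0.\tag{4.7}
\]

The modes $|m|<N_J/2$ contribute only if $l<J$. For them
$m^2+|\tau|R_J^2\le N_J^2$. By Gronwall's inequality their total is at most
$2N_JQ_JR_J^{N_J}$, and this is at most $HM_J$ after enlarging $C_q$.

Now let $m\in I_j$ with $j>J$, and put
\[
g_0(m)=-\phi_m(1)^{-1}\sum_{i=1}^jg_i(m)\phi_m(R_i).
\]
By (4.3), the sum equals
\[
\bigl(1-P_m(\tau)\Phi_m(\tau R_j^2)\bigr)\sum_{1\le i<j}g_i(m)\phi_m(R_i).
\]
So (4.1), (4.2) and (4.4) give $|g_0(m)|\le Q_jR_j^{-N_j/2}\le Q_jM_j$.

Continue $v_m$ to $s<0$ after adding the source $g_0(m)\delta_0$ to (4.6). The
Wronskian of $v_m$ and $\phi_m$ jumps by $g_i(m)\phi_m(R_i)$ at $s_i$, so it vanishes
for $s<0$. There $v_m$ is a multiple of $\phi_m$, and it tends to zero as
$s\to-\infty$.

Since $\re(m^2+\tau e^{2s})\ge m^2/4$ for $s\le s_j$, we have
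\[
|v_m|''\ge\frac{m^2}4|v_m|-\sum_{i=0}^j|g_i(m)|\delta_{s_i}\qquad\text{on }\R.
\]
The maximum principle yields
\[
|v_m|\le\frac1{|m|}\sum_{i=0}^j|g_i(m)|\,e^{-|m||s-s_i|/2}.
\]
For $r\ge R_l$ only $j>l$ matters, and then every term of this sum is small:

$\bullet$ the term $i=0$ is at most $WM_j^{1/2}\le WM_l^{1/2}$;

$\bullet$ the terms $i\ge\max\{l,1\}$ total at most $CWM_l^{1/2}$;

$\bullet$ each term $1\le i<l$ is at most
$W(M_iq^{-(l-i)|m|})^{1/2}\le WM_l^{1/2}$, because $|m|>N_l/2\ge N_{l-1}$.

\noindent
This proves (4.7).

Hence $v=\sum_mv_me^{\ii m\vartheta}$ converges in $L^2_{\rm loc}(|x|>1)$, locally
uniformly in $\tau$. It satisfies $(\Delta-\tau)v=\sum_ac_a\delta_a$, where the $c_a$
are related to the $g_j$ as in (2.5). In particular $|c_a|\le2\pi Q_jM_j$ on
$\Gamma_j$. The function $v$ is real analytic off the centres and singular on
$\Gamma_1$, so it does not vanish identically in $D$.

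Let $x\in D$ with $R_l\le|x|\le R_{l+1}$. In $B(x,1)$ the function
\[
v-\frac1{2\pi}\sum_{a\in B(x,1)}c_a\log|\,\cdot-a|
\]
has Laplacian $\tau v$. We apply the interior $H^2$ estimate and Sobolev's embedding
to it, and use (4.7) and $|x-a|>e^{-L_j}$ for $a\in\Gamma_j$. With $M_{-1}=1$, the
result is
\[
|v(x,\tau)|\le C(1+|\tau|)WM_{l-1}^{1/3}
+C\sum_{j:\ ||x|-R_j|<1}N_jL_jQ_jM_j.\tag{4.8}
\]
The same local estimate shows that $v(x,\tau)$ is entire in $\tau$ for each $x\in D$.

In case (II) the sequence $4^jN_jL_jM_j$ is bounded, so (4.5) and (4.8) give (2.9).

In case (I) we have $\log(1/M_j)\ge2A(j-1)R_{j-1}^2\log q$. So the right side of
(4.8) is at most $Ce^{|\tau|/20}M_{l-1}^{1/3}$. If $A\ge2q^6$, then
$M_{l-1}^{1/3}\le C\exp(-R_{l+1}^2\log R_{l+1})$, which gives (2.8). \hfill$\Box$

\section{Conclusion and open problems}

For every $n\ge2$, neither of (PI) and (PII) implies the other, even among domains
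with real analytic boundary.

The two failures have different causes. In Theorem 1.1 there are enough holes to
produce a static field of Gaussian decay. There are too few to switch off a
temperature, because $\sum_jR_j^2/N_j$ diverges. In Theorem 1.2 there are enough holes
for a temperature, but their capacity barely supports the sources that any rapidly
decaying field needs. By (4.8), $v(\,\cdot\,,0)$ is bounded and decays rapidly away
from the holes, yet it cannot also decay rapidly on them.

Our planar domains are infinitely connected. We do not know whether the equivalence
holds for simply connected planar domains. Nor do we know whether some prescribed decay
faster than that in Theorem 1.1 implies (PI) in every domain.

\section{Appendix. Proof of claims}

\subsection{Claim 1}

The interior gradient estimate bounds $|\nabla u(x,t)|$ by $C/\rho$ times the supremum
of $|u|$ on $B(x,\rho)\times[t,t+\rho^2]$. Apply it at most $2\nu$ times with
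$\rho=\min\{d/(2\nu),\sqrt{\eta/(2\nu)}\}$, and use $\partial_t=-\Delta$. This gives
(2.3).

Take $d=r/4$ and $\eta=T/5$ in (2.3). The Taylor series of $u(\,\cdot\,,t)$ at a point
of the circle then converges for complex increments of length at most $cr$, and its
sum is bounded by $Ce^{Cr^2/T}$. So $u(r\cos\vartheta,r\sin\vartheta,t)$ extends
holomorphically to a fixed strip $|\operatorname{Im}\vartheta|\le c$ with that bound.
Shifting the contour gives (2.4).

\subsection{Claim 2}

Near $a$ we have $\mu_a=2\nabla\cdot(V\nabla\zeta)-V\Delta\zeta$. Hence the quantity
to be estimated is the modulus of
\[
\int_{B(a,2r_j)}\bigl(2\nabla\zeta\cdot\nabla\varphi
+(\varphi-\varphi(a))\Delta\zeta\bigr)V\,dx.
\]
The factor in parentheses is at most $Cr_j^{-1}\sup|\nabla\varphi|$, and the disc has
area $4\pi r_j^2$.

\subsection{Claim 3}

Put $d(x)=\min\{1,\operatorname{dist}(x,\{\zeta=0\})\}$ and $f=u(\,\cdot\,,t)/2$. By
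(2.3), there is $\epsilon>0$, depending on $T$, such that $f$ extends holomorphically,
with $|f|\le1$, to the complex ball of radius $4\epsilon d(x)$ about $x$. The
two-constants theorem on complexified real lines through $x$ gives an absolute
$\theta\in\,]0,1[$ with
\[
\sup_{B(x,2\epsilon d(x))}|f|\le\Bigl(\sup_{B(x,\epsilon d(x))}|f|\Bigr)^\theta.
\]

Join the point $4R_j$ to the point $4R_1$ by a path made of circular arcs and radial
segments. Let it cross each circle $|x|=R_i$ radially, midway between two holes. The
path has length at most $CR_j$. The crossing at $R_i$ adds at most $C\log N_i\le Ci$
to $\int|dx|/d(x)$, so this integral is at most $CR_j$.

Applying the inequality above at most $CR_j$ times along the path, we get
\[
\sup_{B(4R_1,\epsilon)}|f|\le\exp\bigl(-\theta^{CR_j}e^{R_j^2}\bigr)
\]
for infinitely many $j$. The right side tends to zero. Since $f$ is real analytic and
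$D$ is connected, $f=0$ in $D$.

\end{document}
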